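\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,bm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\G}{\mathfrak{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\raj}{raj}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\cost}{cost}

\title{On the limits of degree formulas for Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
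The degree of a Grothendieck polynomial is the largest size of a subword of the staircase word with a given Demazure product. For other words, the same number gives the regularity of subword complexes and of homogeneous Kazhdan--Lusztig varieties. We ask how far formulas for this number can extend. We prove that it is NP-hard to compute, even for reduced words in the symmetric group. When the Demazure product is fully commutative, we give a min--max formula that holds for every word in every Coxeter group and is computable in polynomial time. Finally, we show that the regularity of tangent cones of Kac--Moody Schubert varieties is NP-hard to compute. The case of the words attached to Rothe diagrams is left open.
\end{abstract}

\maketitle

\section{Introduction}

The Grothendieck polynomial $\G_w$ of a permutation $w\in S_n$ is the K-polynomial of a matrix Schubert variety, up to a change of variables \cite{KM05}. These varieties are Cohen--Macaulay, so their Castelnuovo--Mumford regularity is $\deg\G_w-\ell(w)$ \cite{RRRSW}. After the Grassmannian and vexillary cases were treated in \cite{RRRSW,RRW}, Pechenik, Speyer, and Weigandt found the degree in general. Let $r_w(x)$ be one less than the length of a longest increasing subsequence of $w$ that begins with the value $x$.

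\begin{theorem}[{\cite[Theorem 1.1]{PSW}}]\label{thm:psw}
For $w\in S_n$, the degree of $\G_w$ is $\raj(w)=\binom n2-\sum_{x=1}^n r_w(x)$.
\end{theorem}

Dreyer, M\'esz\'aros, and St.~Dizier \cite{DMS} reproved Theorem~\ref{thm:psw} with climbing chains, and used them to find leading monomials in every degree. There are now also a diagrammatic formula \cite{PY} and a skew-symmetric analogue \cite{Chou}, and the supports of Grothendieck polynomials are known to be discretely convex \cite{NDW,CR}.

Theorem~\ref{thm:psw} solves one instance of a general problem. Given a word $Q$ in the generators of a Coxeter group and an element $w$, find the largest size of a subword of $Q$ with Demazure product $w$. This is the degree of a polynomial $\G_{Q,w}$ (Definition~\ref{def:G}), and it exceeds the regularity of the subword complex $\Delta(Q,w)$ of Knutson and Miller \cite{KM04} by $\ell(w)$. The staircase word gives $\G_w$. A reduced word for $v$ gives a Gr\"obner degeneration of the Kazhdan--Lusztig variety of the pair $v\geq w$ \cite{WY,Knutson}.

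Several other instances have been studied. Rajchgot, Robichaux, and Weigandt \cite{RRW} solved the problem for Grassmannian $v$ and $w$. For $321$-avoiding $v$ and $w$, Robichaux \cite{Rob} gave a lower bound, which is exact for a class of pairs that includes the two-sided mixed ladders. Olteanu \cite{Olt} gave bounds for arbitrary subword complexes. Our main result is that no efficient general formula exists, unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:main}
Given a reduced word $Q$ for $v\in S_n$ and a permutation $w\leq v$, it is NP-hard to compute $\deg\G_{Q,w}$, or equivalently the regularity of $\Delta(Q,w)$. For each fixed $0<\varepsilon<1$, it is NP-hard even to compute it within an additive error of $n^{1-\varepsilon}$.
\end{theorem}

It follows that finding a largest pipe dream inside a prescribed diagram is NP-hard (Corollary~\ref{cor:pipe}). The proof of Theorem~\ref{thm:main} goes through periodic words, for which the degree is governed by a weighted ascent statistic. Theorem~\ref{thm:psw} corresponds to linear weights. We show that monotone and concave weights are tractable, and that weights taking two consecutive values are already hard.

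The difficulty disappears when $w$ admits no braid moves.

\begin{theorem}\label{thm:fcintro}
Let $w$ be a fully commutative element of any Coxeter group, and let $Q$ be any word containing a reduced word for $w$. Then $\deg\G_{Q,w}$ is the width of the poset $\CC(Q,w)$ of Definition~\ref{def:conflict}. It can be computed in polynomial time.
\end{theorem}

This gives an exact formula for all the pairs considered in \cite{Rob}. We prove a weighted version (Theorem~\ref{thm:fc}), which applies to Kazhdan--Lusztig varieties of every finite type with any positive torus grading.

Theorem~\ref{thm:main} is a statement about initial ideals, and the Kazhdan--Lusztig ideals in its proof need not be homogeneous. In Kac--Moody type the same obstruction holds for the varieties themselves.

\begin{theorem}\label{thm:kmintro}
To each graph $\Gamma$ with $m$ edges one can associate, in polynomial time, a Schubert variety of simply laced Kac--Moody type whose tangent cone at the base point is a normal Cohen--Macaulay variety of regularity $2m-\tau(\Gamma)$. Here $\tau(\Gamma)$ is the least size of a vertex cover. In particular, the regularity of such tangent cones is NP-hard to compute.
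\end{theorem}

We do not settle the problem for the particular reduced words that Woo and Yong \cite{WY} read from Rothe diagrams. We return to this in Section~\ref{sec:rothe}.

\medskip
\noindent\textbf{Roadmap of the paper.}
Section~\ref{sec:back} fixes notation and relates degrees to regularity. Section~\ref{sec:periodic} estimates the degree for periodic words. Section~\ref{sec:weights} treats monotone and concave weights. Section~\ref{sec:layered} encodes exact covers by ascent sets, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. Theorems~\ref{thm:fcintro} and~\ref{thm:kmintro} are proved in Sections~\ref{sec:fc} and~\ref{sec:km}. Section~\ref{sec:rothe} states the remaining question.

\section{Background}\label{sec:back}

\subsection{Conventions}
Let $[n]=\{1,\ldots,n\}$, and let $(W,S)$ be a Coxeter system. The set of right descents of $u\in W$ is $\Des(u)=\{s\in S\mid \ell(us)<\ell(u)\}$. We use $\leq$ for the Bruhat order and $\leq_R$ for the right weak order. Elements of $W$ given as input are specified by reduced words, or by one-line notation when $W=S_n$.

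Right multiplication by $s_k\in S_n$ exchanges the entries in positions $k$ and $k+1$. For $u\in S_n$ we put $\Asc(u)=\{k\in[n-1]\mid u(k)<u(k+1)\}$.

\begin{definition}
For $w\in S_n$, let $\PP_w$ be the partial order on $[n]$ in which $x\prec y$ when $x<y$ and $x$ stands to the left of $y$ in $w$.
\end{definition}

The weak order is containment of inversion sets. Hence $u\leq_R w$ if and only if the list $u(1),\ldots,u(n)$ is a linear extension of $\PP_w$. The chains of $\PP_w$ are the increasing subsequences of $w$.

\subsection{Grothendieck Polynomials of Words}
The \emph{Demazure product} $\delta(Q)$ of a word $Q=(q_1,\ldots,q_m)$ in $S$ is computed from left to right, starting at the identity. A letter $s$ changes the current element $u$ to $us$ if $s\notin\Des(u)$, and leaves it unchanged otherwise. The intermediate products therefore increase weakly in $\leq_R$. For $P\subseteq[m]$, let $Q_P$ be the subword in the positions $P$.

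\begin{definition}\label{def:G}
Suppose that $Q$ contains a reduced word for $w$. The \emph{Grothendieck polynomial of $w$ in $Q$} is
\[\G_{Q,w}(x_1,\ldots,x_m)=\sum_{P\,:\,\delta(Q_P)=w}(-1)^{|P|-\ell(w)}\prod_{i\in P}x_i.\]
\end{definition}

Thus $\deg\G_{Q,w}=\max\{|P| : \delta(Q_P)=w\}$.

The \emph{staircase} for $S_n$ is the set of cells $(i,j)$ with $i,j\geq1$ and $i+j\leq n$. Label the cell $(i,j)$ by $s_{i+j-1}$ and read the rows from right to left, beginning with the top row. For the resulting word $Q$, the sets $P$ in Definition~\ref{def:G} are the \emph{pipe dreams} of $w$. Replacing the variable of each cell in row $i$ by $x_i$ gives $\G_w$ \cite{FK,KM05}.

\subsection{Regularity}
The \emph{subword complex} $\Delta(Q,w)$ consists of the sets $F\subseteq[m]$ such that $Q_{[m]\setminus F}$ contains a reduced word for $w$. By \cite{KM04}, its Stanley--Reisner ring is Cohen--Macaulay of codimension $\ell(w)$, with multigraded K-polynomial $\G_{Q,w}(1-z_1,\ldots,1-z_m)$. For positive integers $c_1,\ldots,c_m$ we have
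\begin{equation}\label{eq:degree}
\deg_t\G_{Q,w}(1-t^{c_1},\ldots,1-t^{c_m})=\max\Big\{\sum_{i\in P}c_i : \delta(Q_P)=w\Big\},
\end{equation}
because every summand has leading coefficient $(-1)^{\ell(w)}$.

The regularity of a standard graded Cohen--Macaulay quotient of a polynomial ring is the degree of its K-polynomial minus its codimension. Taking all $c_i=1$ in \eqref{eq:degree} gives
\begin{equation}\label{eq:reg}
\reg\mathbb{C}[\Delta(Q,w)]=\deg\G_{Q,w}-\ell(w).
\end{equation}

Now let $W$ be the Weyl group of a semisimple group $G$, and let $Q$ be a reduced word for $v\geq w$. The \emph{Kazhdan--Lusztig variety} $\mathcal{N}_{v,w}$ is the intersection of the cell $BvB/B\cong\mathbb{A}^m$ with the closure of $B^-wB/B$. The word $Q$ gives coordinates on the cell, whose torus weights are, up to sign, the roots $\beta_i=q_1\cdots q_{i-1}(\alpha_{q_i})$. In these coordinates, the Stanley--Reisner ideal of $\Delta(Q,w)$ is a lexicographic initial ideal of the ideal of $\mathcal{N}_{v,w}$ \cite{Knutson}. If $\lambda$ is a cocharacter with all $c_i=\langle\beta_i,\lambda\rangle$ positive, then \eqref{eq:degree} is the degree of the K-polynomial of $\mathcal{N}_{v,w}$ in the grading by $\lambda$.

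\section{Periodic Words}\label{sec:periodic}

Write $R^M$ for the concatenation of $M$ copies of a word $R$. We show that for large $M$, the degree of $\G_{R^M,w}$ depends to first order only on the number of times each letter occurs in $R$.

\begin{definition}
For nonnegative integers $N=(N_s)_{s\in S}$ and $w\in W$, set
\[\slope_N(w)=\max_{u\leq_R w}\ \sum_{s\in\Des(u)}N_s.\]
\end{definition}

\begin{theorem}\label{thm:periodic}
Let $R$ be a word in which each $s\in S$ occurs $N_s\geq1$ times. For $w\in W$ and $M\geq\ell(w)$,
\[\big|\deg\G_{R^M,w}-M\cdot\slope_N(w)\big|\leq\ell(w)\,|R|.\]
\end{theorem}

\begin{proof}
Put $\ell=\ell(w)$ and $\mu=\slope_N(w)$, and note that $\mu\leq|R|$.

Consider a subword of $R^M$ with Demazure product $w$. Let $u_j$ be the Demazure product of the part lying in the first $j$ copies of $R$. Then $u_0\leq_R\cdots\leq_R u_M=w$, so $u_j\neq u_{j-1}$ for at most $\ell$ values of $j$. For any other $j$, every letter taken from the $j$th copy is a descent of $u_j$, so that copy supplies at most $\mu$ letters. The subword therefore has at most $M\mu+\ell|R|$ letters.

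For the lower bound, choose $u\leq_R w$ attaining $\mu$. Spell a reduced word for $u$ using one letter from each of the first $\ell(u)$ copies. From each of the next $M-\ell$ copies, take every letter that is a descent of $u$. Spell a reduced word for $u^{-1}w$ using one letter from each of the last $\ell-\ell(u)$ copies. This subword has Demazure product $w$, and it has at least $(M-\ell)\mu\geq M\mu-\ell|R|$ letters.
\end{proof}

In $S_n$ it is more convenient to count ascents. We write $N_k$ for $N_{s_k}$ and set $N_0=N_n=0$.

\begin{definition}
For $u,w\in S_n$, let
\[\asc_N(u)=\sum_{k\in\Asc(u)}N_k\qquad\text{and}\qquad\cost_N(w)=\min_{u\leq_R w}\asc_N(u).\]
\end{definition}

With this notation,
\begin{equation}\label{eq:slopecost}
\slope_N(w)=N_1+\cdots+N_{n-1}-\cost_N(w).
\end{equation}

\section{Monotone and Concave Weights}\label{sec:weights}

We compute $\cost_N(w)$ for two classes of weights. Both contain the weights $N_k=k$ for $k\in[n-1]$, which count the letters of the staircase word.

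\begin{definition}
A \emph{layering} of $w\in S_n$ is a map $\sigma\colon[n]\to[n]$ such that $\sigma(x)<\sigma(y)$ whenever $x\prec y$ in $\PP_w$. We set
\[\Phi_N(\sigma)=\sum_{j=1}^{n}N_{\#\{x\,\mid\,\sigma(x)\leq j\}}.\]
\end{definition}

\begin{lemma}\label{lem:layering}
For nonnegative weights $N$, $\cost_N(w)$ is the minimum of $\Phi_N(\sigma)$ over the layerings $\sigma$ of $w$.
\end{lemma}

\begin{proof}
Let $u\leq_R w$. Cut $u$ at its ascents into decreasing runs, and let $\sigma(x)$ be the index of the run containing $x$. If $x\prec y$, then $x$ is smaller than $y$ and precedes $y$ in $u$, so $x$ lies in an earlier run. Thus $\sigma$ is a layering, and $\Phi_N(\sigma)=\asc_N(u)$.

Conversely, given a layering $\sigma$, list the sets $\sigma^{-1}(1),\sigma^{-1}(2),\ldots$ in turn, each in decreasing order. The result is a linear extension $u$ of $\PP_w$. Its ascents can occur only at the ends of these sets, so $\asc_N(u)\leq\Phi_N(\sigma)$.
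\end{proof}

\begin{theorem}\label{thm:monotone}
Suppose $0\leq N_1\leq\cdots\leq N_{n-1}$. For $j\geq1$, let $n_j=\#\{x\mid r_w(x)\geq j\}$. Then
\[\cost_N(w)=\sum_{j\geq1}N_{n_j}.\]
\end{theorem}

\begin{proof}
Let $u\leq_R w$ and suppose $n_j>0$. A value $x$ with $r_w(x)\geq j$ begins an increasing subsequence of $u$ of length $j+1$. So $u$ has at least $j$ ascents in positions weakly to the right of $x$. There are $n_j$ such values $x$, so the $j$th ascent of $u$ from the right is in a position $k\geq n_j$, and $N_k\geq N_{n_j}$. This proves the lower bound.

The layering $\sigma(x)=1+\max_y r_w(y)-r_w(x)$ attains it, by Lemma~\ref{lem:layering}.
\end{proof}

For $N_k=k$, Theorem~\ref{thm:monotone} and \eqref{eq:slopecost} give $\slope_N(w)=\raj(w)$. This is the description in \cite{PSW} of $\raj(w)$ as the largest major index in the weak order interval below $w$.

\begin{example}
For $w=25143$, the function $r_w$ equals $1$ on the values $1,2$ and vanishes elsewhere. So $\cost_N(w)=N_2$ for all increasing weights, attained by $u=21543$. The major index of $u$ is $1+3+4=8=\raj(w)$.
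\end{example}

\begin{theorem}\label{thm:concave}
If $2N_k\geq N_{k-1}+N_{k+1}$ for all $k\in[n-1]$, then $\cost_N(w)$ can be computed in polynomial time.
\end{theorem}

\begin{proof}
Encode a layering $\sigma$ by the set $\{(x,j)\mid\sigma(x)\leq j\}\subseteq[n]^2$. The sets that arise are those satisfying the following conditions:
\begin{itemize}
\item they contain every $(x,n)$, and contain $(y,1)$ only if $y$ is minimal in $\PP_w$;
\item if they contain $(x,j)$ with $j<n$, then they contain $(x,j+1)$;
\item if they contain $(y,j+1)$ with $j\geq 1$ and $x\prec y$, then they contain $(x,j)$.
\end{itemize}
This is an explicitly described family closed under union and intersection. A concave function of the size of a set is submodular, so $\Phi_N$ is submodular on this family. Such a function can be minimized in polynomial time \cite[Chapters 45 and 49]{Sch}. Now apply Lemma~\ref{lem:layering}.
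\end{proof}

\section{Layered Permutations and Exact Covers}\label{sec:layered}

We now show that $\cost_N(w)$ is hard to compute for general $N$. Prescribing the ascent set of a linear extension amounts to scheduling unit jobs with a prescribed number of machines at each time. Problems of this kind are known to be NP-complete for several restricted classes of posets \cite{GJTY,Mayr}. We give a direct reduction for the class that we need. The device of leaving each job only a few possible times is familiar from \cite{LRK}.

\begin{definition}\label{def:instance}
An \emph{instance} consists of integers $h\geq3$ and $r\geq q\geq1$, and subsets $C_1,\ldots,C_r$ of $\{2,\ldots,h-1\}$. A \emph{solution} is a set $X\subseteq[r]$ of size $q$ such that each $t\in\{2,\ldots,h-1\}$ lies in $C_i$ for exactly one $i\in X$.
\end{definition}

Deciding whether an instance has a solution is NP-complete, since the problem contains Exact Cover by $3$-Sets \cite{GJ}.

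Fix an instance. For $i\in[r]$ and $t\in[h]$, set
\[A_{i,t}=\begin{cases}2&\text{if }t\in C_i,\\1&\text{otherwise,}\end{cases}
\qquad\qquad
e_t=\begin{cases}q&\text{if }t\in\{1,h\},\\q+1&\text{otherwise.}\end{cases}\]
The \emph{layered permutation} with block sizes $a_1,\ldots,a_h$ is obtained by cutting the identity into consecutive blocks of these sizes and reversing each block. The \emph{skew sum} of several permutations is their concatenation, with values shifted so that each summand lies above all later ones.

\begin{definition}\label{def:w}
Let $w$ be the skew sum of the $r$ layered permutations with block sizes $A_{i,1},\ldots,A_{i,h}$, followed by the identity of $S_{h+1}$. Then $w\in S_n$ with $n=h+1+\sum_{i,t}A_{i,t}$. For $t\in[h]$, let
\[p_t=t+e_t+\sum_{i=1}^r\sum_{s<t}A_{i,s}.\]
\end{definition}

We have $p_{t+1}-p_t\geq r$ and $n-p_h=r-q+1$, so $0<p_1<\cdots<p_h<n$.

The poset $\PP_w$ is a disjoint union of $r+1$ pieces. The last is a chain of $h+1$ elements, which we call the \emph{spine}. For $i\in[r]$, the $i$th piece has $h$ \emph{layers}. Layer $t$ is an antichain of size $A_{i,t}$, and each of its elements lies below each element of layer $t+1$.

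\begin{example}\label{exp:cover}
Take $h=4$, $q=1$, $C_1=\{2,3\}$, and $C_2=\{2\}$. Then
\[w=11\ 13\ 12\ 15\ 14\ 16\quad 6\ 8\ 7\ 9\ 10\quad 1\ 2\ 3\ 4\ 5\]
and $(p_1,p_2,p_3,p_4)=(2,6,11,14)$. The solution $X=\{1\}$ corresponds to the linear extension
\[u=11\ 1\mid 13\ 12\ 6\ 2\mid 15\ 14\ 8\ 7\ 3\mid 16\ 9\ 4\mid 10\ 5,\]
whose ascents are marked by bars. The first piece runs one step ahead of the second.
\end{example}

\begin{lemma}\label{lem:cover}
Every $u\leq_R w$ has at least $h$ ascents. There is a $u\leq_R w$ with $\Asc(u)=\{p_1,\ldots,p_h\}$ if and only if the instance has a solution.
\end{lemma}

\begin{proof}
The spine is an increasing subsequence of $u$ of length $h+1$, which proves the first claim.

Suppose $\Asc(u)=\{p_1,\ldots,p_h\}$, and let $\sigma(x)\in[h+1]$ be the index of the decreasing run of $u$ containing $x$. As in Lemma~\ref{lem:layering}, $\sigma$ is strictly increasing on $\PP_w$. Hence each run contains one element of the spine. An element $x$ of layer $t$ has a chain of $t-1$ elements below it and a chain of $h-t$ elements above it, so $\sigma(x)\in\{t,t+1\}$. Call $x$ \emph{early} if $\sigma(x)=t$. We make two observations.
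\begin{enumerate}[label=\textup{(\roman*)}]
\item The first $t$ runs consist of $t$ elements of the spine, all layers before layer $t$, and the early elements of layer $t$. They contain $p_t$ elements in total. So the $r$ pieces together have exactly $e_t$ early elements in layer $t$.
\item If an element is early, then every element below it is early.
\end{enumerate}
The first and last layers of each piece are singletons. Let $X$ be the set of pieces whose top element is early. By (i), $|X|=q$. By (ii), all elements of these pieces are early. Their bottom elements account for all $q$ early elements of layer $1$. So no other piece has an early bottom element, and by (ii) no other piece has any early element. For $1<t<h$, (i) now gives
\[q+1=\sum_{i\in X}A_{i,t}=q+\#\{i\in X\mid t\in C_i\}.\]
Thus $X$ is a solution.

Conversely, let $X$ be a solution. Send the $t$th element of the spine to $t$. Send layer $t$ of the $i$th piece to $t$ if $i\in X$, and to $t+1$ otherwise. This is a layering $\sigma$ with $\#\{x\mid\sigma(x)\leq t\}=p_t$ for $t\in[h]$. Listing its fibers in turn, each in decreasing order, gives $u\leq_R w$ with $\Asc(u)\subseteq\{p_1,\ldots,p_h\}$. Equality follows from the first claim.
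\end{proof}

\begin{definition}\label{def:R}
Let $R=R_1R_2\cdots R_h$, where
\[R_t=(s_1,s_2,\ldots,s_{p_t-1},\ s_{n-1},s_{n-2},\ldots,s_{p_t+1}).\]
\end{definition}

The word $R_t$ contains each generator other than $s_{p_t}$ exactly once. So the number of occurrences of $s_k$ in $R$ is
\begin{equation}\label{eq:N}
N_k=\begin{cases}h-1&\text{if }k\in\{p_1,\ldots,p_h\},\\h&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{thm:cost}
For the weights \eqref{eq:N}, we have $\cost_N(w)\geq h(h-1)$, with equality if and only if the instance has a solution.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cover}, each $u\leq_R w$ has at least $h$ ascents, and each ascent has weight at least $h-1>0$. Equality requires exactly $h$ ascents, all of weight $h-1$. This means $\Asc(u)=\{p_1,\ldots,p_h\}$, and Lemma~\ref{lem:cover} applies again.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

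The word $R^M$ is far from reduced. We embed it in a reduced word for a larger symmetric group, using only extra letters that cannot occur in a subword for $w$.

\begin{definition}
Fix $M\geq1$, and put $L=hM$ and $n^*=n+2L$. Extend $p_1,\ldots,p_h$ periodically to $p_1,\ldots,p_L$. For $j\in[L]$, let
\[U_j=(s_{L+1-j},s_{L+2-j},\ldots,s_{L+p_j-1}),\qquad D_j=(s_{L+n+j-1},s_{L+n+j-2},\ldots,s_{L+p_j+1}).\]
Set $Q=U_1D_1U_2D_2\cdots U_LD_L$. Let $w^*\in S_{n^*}$ send $L+k$ to $L+w(k)$ for $k\in[n]$, and fix all other points.
\end{definition}

\begin{lemma}\label{lem:reduced}
The word $Q$ is reduced. If $M\geq\ell(w)$, then $Q$ contains a reduced word for $w^*$, and $\deg\G_{Q,w^*}=\deg\G_{R^M,w}$.
\end{lemma}

\begin{proof}
Multiply out $Q$ from the left. The letters before $U_j$ only permute the positions $L+2-j,\ldots,L+n+j-1$. The word $U_j$ then moves the value $L+1-j$ to the right, past entries that are all larger. Next, $D_j$ moves the value $L+n+j$ to the left, past entries that are all smaller. So every letter increases the length, and $Q$ is reduced.

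A subword with Demazure product $w^*$ can use only generators that lie below $w^*$ in Bruhat order. These are among $s_{L+1},\ldots,s_{L+n-1}$. Deleting all other letters from $Q$ and lowering the indices by $L$ leaves exactly $R^M$. The remaining claims follow, since $R$ contains every generator of $S_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given an instance, form $w$ and $R$ as in Definitions~\ref{def:w} and~\ref{def:R}. Put $\mu=|R|-h(h-1)$. By \eqref{eq:slopecost} and Theorem~\ref{thm:cost}, $\slope_N(w)=\mu$ if the instance has a solution, and $\slope_N(w)\leq\mu-1$ otherwise.

Let $M$ be the least integer with
\[M\geq n,\qquad M\geq4\ell(w)|R|,\qquad M^{\varepsilon}>12h.\]
For fixed $\varepsilon$, the pair $(Q,w^*)$ can be written down in polynomial time. By Lemma~\ref{lem:reduced}, $Q$ is a reduced word for a permutation $v\geq w^*$. Theorem~\ref{thm:periodic} and Lemma~\ref{lem:reduced} give
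\[\begin{aligned}
\deg\G_{Q,w^*}&\geq M\mu-\tfrac14M&&\text{if the instance has a solution,}\\
\deg\G_{Q,w^*}&\leq M\mu-\tfrac34M&&\text{if it does not.}
\end{aligned}\]
Since $n^*\leq3hM$, we have $2(n^*)^{1-\varepsilon}\leq6hM^{1-\varepsilon}<M/2$. So an estimate of the degree within $(n^*)^{1-\varepsilon}$ decides the instance. By \eqref{eq:reg}, the same holds for the regularity.
\end{proof}

\begin{corollary}\label{cor:pipe}
Given a permutation $w$, a subset $D$ of the staircase, and an integer $d$, it is NP-complete to decide whether $w$ has a pipe dream contained in $D$ with at least $d$ cells.
\end{corollary}

\begin{proof}
A pipe dream is a certificate, so the problem is in NP. Given a word $(s_{k_1},\ldots,s_{k_m})$ for $S_n$, let
\[D=\{(j,\,m+k_j-j+1)\mid j\in[m]\}.\]
This set lies in the staircase for $S_{m+n}$, and its reading word is $(s_{m+k_1},\ldots,s_{m+k_m})$. Shift $w$ by $m$ and apply Theorem~\ref{thm:main}.
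\end{proof}

\section{Fully Commutative Elements}\label{sec:fc}

An element $w\in W$ is \emph{fully commutative} if any two of its reduced words differ by commutations. In $S_n$ these are the $321$-avoiding permutations \cite{BJS}. Throughout this section $w$ is fully commutative, and $Q=(q_1,\ldots,q_m)$ contains a reduced word for $w$.

We recall the \emph{heap} $H$ of $w$ from \cite{Stem}. Its elements are the letters of a reduced word for $w$. Its order is generated by the relations $a<b$, where $a$ precedes $b$ and their labels are equal or do not commute. The order ideals $I\subseteq H$ correspond bijectively to the elements $w_I\leq_R w$. The reduced words of $w_I$ are the label sequences of the linear extensions of $I$. In particular, the descents of $w_I$ are the labels of the maximal elements of $I$.

\begin{definition}
A \emph{filling} is a set $F\subseteq H\times[m]$ such that
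\begin{itemize}
\item if $(a,i)\in F$, then $q_i$ is the label of $a$;
\item every $a\in H$ occurs in some pair of $F$;
\item if $(a,i),(b,j)\in F$ and $a<b$, then $i<j$.
\end{itemize}
A \emph{placement} is a function $f\colon H\to[m]$ whose graph is a filling.
\end{definition}

Elements of $H$ with the same label are comparable, so the pairs of a filling have distinct second coordinates. Fillings are a version of set-valued tableaux and of the excited diagrams used in \cite{GK,Rob}.

\begin{lemma}\label{lem:filling}
We have $\delta(Q_P)=w$ if and only if $P$ is the set of second coordinates of a filling.
\end{lemma}

\begin{proof}
Suppose $\delta(Q_P)=w$. The intermediate Demazure products have the form $w_I$, for a weakly increasing sequence of ideals. The letter in position $i\in P$ either adds an element $a$ to the ideal, or is the label of a maximal element $a$ of the ideal. In both cases record the pair $(a,i)$. No element above $a$ has entered the ideal by time $i$, so the recorded pairs form a filling.

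Conversely, read the pairs of a filling in increasing order of their second coordinates. At each stage the elements already read form an ideal $I$, and the element just read is maximal in $I$. By induction the Demazure product at that stage is $w_I$. At the end it is $w$.
\end{proof}

Placements exist by our assumption on $Q$. They are closed under pointwise minimum and maximum. Let $f_0$ be the least placement.

\begin{definition}\label{def:conflict}
Let $\CC(Q,w)$ be the set of pairs $(a,f(a))$, where $a\in H$ and $f$ is a placement. For $(a,i)\in\CC(Q,w)$, let $f_{a,i}$ be the least placement $f$ with $f(a)\geq i$. Declare
\[(a,i)\lhd(b,j)\quad\text{if}\quad a<b\ \text{ and }\ f_{a,i}(b)>j.\]
\end{definition}

This is a strict partial order. Indeed, suppose $(a,i)\lhd(b,j)\lhd(c,k)$. Then $f_{a,i}(b)>j$ implies $f_{a,i}\geq f_{b,j}$, and so $f_{a,i}(c)>k$.

The placement $f_{a,i}$ can be found by running through a linear extension of $H$ and giving each element the earliest position allowed. The same procedure tests whether $(a,i)\in\CC(Q,w)$, so the poset can be built in polynomial time. The procedure also shows that
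\begin{equation}\label{eq:local}
f_{a,i}(b)=f_0(b)\quad\text{unless }b\geq a.
\end{equation}

\begin{lemma}\label{lem:antichain}
Every filling is an antichain of $\CC(Q,w)$, and every antichain of $\CC(Q,w)$ is contained in a filling.
\end{lemma}

\begin{proof}
Let $F$ be a filling. Any choice of one pair of $F$ for each element of $H$ gives a placement, so $F\subseteq\CC(Q,w)$. If $(a,i),(b,j)\in F$ and $a<b$, then some placement $f$ has $f(a)=i$ and $f(b)=j$. Hence $f_{a,i}(b)\leq j$, and $F$ is an antichain.

Now let $A$ be an antichain. Let $f$ be the pointwise maximum of $f_0$ and the placements $f_{a,i}$ for $(a,i)\in A$. We claim that the union $F$ of $A$ with the graph of $f$ is a filling. Take $(a,i),(b,j)\in F$ with $a<b$. Since $i\leq f(a)$, it is enough to prove $f(a)<j$. This is clear if $j=f(b)$, so assume $(b,j)\in A$.

If $f(a)=f_0(a)$, then $f(a)<f_0(b)\leq j$. Otherwise \eqref{eq:local} gives $f(a)=f_{a',i'}(a)$ for some $(a',i')\in A$ with $a'\leq a$. Then $a'<b$. Because $A$ is an antichain, $f_{a',i'}(b)\leq j$. So $f(a)<f_{a',i'}(b)\leq j$.
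\end{proof}

\begin{theorem}\label{thm:fc}
Let $c_1,\ldots,c_m$ be positive integers, and give $(a,i)\in\CC(Q,w)$ the weight $c_i$. The following numbers are equal and can be computed in polynomial time:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the degree of $\G_{Q,w}(1-t^{c_1},\ldots,1-t^{c_m})$;
\item the largest weight of an antichain of $\CC(Q,w)$;
\item the least size of a multiset of chains of $\CC(Q,w)$ that covers each $(a,i)$ at least $c_i$ times.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:degree} and Lemma~\ref{lem:filling}, (i) is the largest weight of a filling. This equals (ii) by Lemma~\ref{lem:antichain}. The equality of (ii) and (iii) is Dilworth's theorem \cite{Dil}, applied after replacing each $(a,i)$ by $c_i$ incomparable copies. An antichain of largest weight can be found in polynomial time by a flow computation \cite[Chapter 14]{Sch}.
\end{proof}

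Theorem~\ref{thm:fcintro} is the case in which all $c_i$ equal $1$.

\begin{example}
Let $w=s_1s_2$ and $Q=(s_1,s_2,s_1,s_2,s_1,s_2)$, so that $H$ is a chain $a<b$. The elements of $\CC(Q,w)$ are $(a,1),(a,3),(a,5),(b,2),(b,4),(b,6)$, and the relations are
\[(a,3)\lhd(b,2),\qquad(a,5)\lhd(b,2),\qquad(a,5)\lhd(b,4).\]
The set $\{(a,1),(a,3),(b,4),(b,6)\}$ is an antichain. The poset is covered by the four chains
\[\{(a,1)\},\qquad\{(a,3),(b,2)\},\qquad\{(a,5),(b,4)\},\qquad\{(b,6)\}.\]
Hence $\deg\G_{Q,w}=4$, and $\Delta(Q,w)$ has regularity $2$.
\end{example}

\begin{corollary}\label{cor:KL}
Let $W$ be a finite Weyl group, let $Q$ be a reduced word for $v$, and let $w\leq v$ be fully commutative. For any cocharacter $\lambda$ with all $c_i=\langle\beta_i,\lambda\rangle$ positive, Theorem~\ref{thm:fc} computes the degree of the K-polynomial of $\mathcal{N}_{v,w}$. If all $c_i$ equal $1$, then
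\[\reg\mathbb{C}[\mathcal{N}_{v,w}]=\operatorname{width}\CC(Q,w)-\ell(w).\]
\end{corollary}

\begin{proof}
Passing to an initial ideal preserves the K-polynomial. The variety $\mathcal{N}_{v,w}$ is Cohen--Macaulay of codimension $\ell(w)$, because its initial ideal is. Both claims now follow from Section~\ref{sec:back} and Theorem~\ref{thm:fc}.
\end{proof}

The last formula applies to all pairs of $321$-avoiding permutations \cite{RRW,Rob}. It also applies to Schubert varieties in every cominuscule flag variety, at every torus fixed point \cite{Stem,GK}.

\section{Schubert Varieties of Kac--Moody Type}\label{sec:km}

Fix a simple graph $\Gamma$ with vertex set $[n]$ and edge set $E$, where $|E|=m$. We realize its vertex covers inside the canonical module of a Schubert variety. The variety is indexed by a Coxeter element, and such Schubert varieties are well known to be toric; see \cite{CNS} for a recent study in partial flag varieties.

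\begin{definition}
Form a simply laced Dynkin diagram with one node for each $i\in[n]$ and two nodes $e,e'$ for each $e\in E$. Join $e$ to $e'$ and to the two endpoints of $e$. In the corresponding Kac--Moody algebra, take the weight $\Lambda=\omega_1+\cdots+\omega_n$ and the Weyl group element
\[y=\prod_{e\in E}s_{e'}\ \prod_{e\in E}s_e\ \prod_{i\in[n]}s_i.\]
Let $X_\Gamma\subseteq\mathbb{P}(V(\Lambda))$ be the Schubert variety of $y$, that is, the closure of the $B$-orbit of the extremal weight line of weight $y\Lambda$. Its \emph{base point} is the highest weight line. Let $A_\Gamma$ be the coordinate ring of the affine chart of $X_\Gamma$ on which the highest weight coordinate is nonzero.
\end{definition}

Let $M_\Gamma$ be the semigroup of vectors $(a,b,b')\in\mathbb{Z}^n\times\mathbb{Z}^E\times\mathbb{Z}^E$ with
\begin{equation}\label{eq:cone}
a_i\geq0\quad\text{for }i\in[n],\qquad 0\leq b'_e\leq b_e\leq a_i+a_j\quad\text{for }e=\{i,j\}\in E.
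\end{equation}

\begin{lemma}\label{lem:toric}
We have $A_\Gamma\cong\mathbb{C}[M_\Gamma]$. This ring is standard graded by $|a|=a_1+\cdots+a_n$, and its irrelevant ideal is the ideal of the base point.
\end{lemma}

\begin{proof}
The degree $k$ part of the homogeneous coordinate ring of $X_\Gamma$ is dual to the Demazure module $V_y(k\Lambda)$. By the Demazure character formula \cite[Chapter 8]{Kumar}, the character of this module is obtained from $\exp(k\Lambda)$ by applying the operators $\pi_i$, then the $\pi_e$, then the $\pi_{e'}$. Here
\[\pi_s\exp(\nu)=\sum_{j=0}^{\langle\nu,\alpha_s^\vee\rangle}\exp(\nu-j\alpha_s)\qquad\text{whenever }\langle\nu,\alpha_s^\vee\rangle\geq0.\]
No two nodes within one of these three groups are adjacent. The pairings that occur in the three stages are therefore $k$, $a_i+a_j$, and $b_e$, all of which are nonnegative. So the weights of $V_y(k\Lambda)$ are
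\[k\Lambda-\sum_ia_i\alpha_i-\sum_eb_e\alpha_e-\sum_eb'_e\alpha_{e'},\]
for $(a,b,b')\in M_\Gamma$ with all $a_i\leq k$. Each has multiplicity one, since the simple roots are linearly independent.

It follows that $A_\Gamma$ is a domain graded by $M_\Gamma$, with every graded piece of dimension one. Inverting its nonzero homogeneous elements gives a Laurent polynomial ring, so $A_\Gamma\cong\mathbb{C}[M_\Gamma]$. All homogeneous elements of nonzero weight vanish at the base point.

The only element of $M_\Gamma$ with $|a|=0$ is zero. Suppose $(a,b,b')\in M_\Gamma$ has $a_i>0$. Let $g$ be the vector whose first block is the $i$th unit vector, whose entries at each edge $e\ni i$ are $\min(1,b_e)$ and $\min(1,b'_e)$, and whose other entries are zero. Both $g$ and $(a,b,b')-g$ satisfy \eqref{eq:cone}. So $M_\Gamma$ is generated by elements with $|a|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kmintro}]
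By Lemma~\ref{lem:toric}, the tangent cone of $X_\Gamma$ at the base point is $\operatorname{Spec}\mathbb{C}[M_\Gamma]$. The semigroup $M_\Gamma$ is the set of lattice points of a rational cone of full dimension $n+2m$. By the theorems of Hochster and Danilov--Stanley \cite[Theorem 6.3.5]{BH}, the ring $\mathbb{C}[M_\Gamma]$ is normal and Cohen--Macaulay, and its canonical module is spanned by the interior lattice points.

The interior lattice points are those for which all inequalities in \eqref{eq:cone} are strict. A vector $a\in\mathbb{Z}^n$ extends to such a point if and only if
\[a_i\geq1\ \text{ for all }i,\qquad a_i+a_j\geq3\ \text{ for all }\{i,j\}\in E.\]
Given the first condition, the second says that $\{i\mid a_i\geq2\}$ is a vertex cover. So the least degree of the canonical module is $n+\tau(\Gamma)$. For a standard graded Cohen--Macaulay ring, the regularity is the dimension minus this least degree. Hence
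\[\reg A_\Gamma=(n+2m)-(n+\tau(\Gamma))=2m-\tau(\Gamma).\]
Computing $\tau(\Gamma)$ is NP-hard \cite{GJ}.
\end{proof}

\begin{example}
If $\Gamma$ is a single edge, the Dynkin diagram is $D_4$. The ring $A_\Gamma$ is the coordinate ring of the Segre embedding of $\mathbb{P}^1\times\mathbb{P}^2$, and has regularity $1$. The two generators of its canonical module have $(a_1,a_2)=(2,1)$ and $(1,2)$. Their weights differ by $\alpha_1-\alpha_2$, so they are incomparable in the root order. Already in this finite type, then, no single weight is extreme for all dominant gradings at once.
\end{example}

\section{On the Words of Rothe Diagrams}\label{sec:rothe}

Woo and Yong \cite{WY} attach one particular reduced word $Q(v)$ to each $v\in S_n$ by reading its Rothe diagram. The polynomial $\G_{Q(v),w}$ is their \emph{unspecialized Grothendieck polynomial}. Up to the choice of reading conventions, $Q(v)$ is a product of runs $(s_a,s_{a+1},\ldots,s_b)$ in which the initial indices $a$ strictly decrease.

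Theorem~\ref{thm:fcintro} gives $\deg\G_{Q(v),w}$ for every $v$ when $w$ avoids $321$. Our proof of Theorem~\ref{thm:main}, on the other hand, needs runs in both directions. With the words $U_j$ alone, the weights $N_k$ would be weakly decreasing, and the mirror image of Theorem~\ref{thm:monotone} would compute the slope. We do not know what happens in general.

\begin{question}
Can $\deg\G_{Q(v),w}$ be computed in polynomial time for all $w\leq v$ in $S_n$?
\end{question}

By Theorem~\ref{thm:main}, unless $\mathrm{P}=\mathrm{NP}$, a positive answer has to use more about $Q(v)$ than the fact that it is reduced.

\end{document}
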